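\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SET}{\mathbf{Set}}
\newcommand{\MS}{\mathbf{MS}}
\newcommand{\TOT}{\mathbf{Tot}}
\newcommand{\Kap}{\mathbf{K}}
\newcommand{\sac}{\sqsubseteq}
\newcommand{\blank}{\square}
\newcommand{\focus}[1]{\paragraph{#1.}}

\title{Almost Sure Universality of Symmetric Cellular Automata\\ with Many States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Boyer and Theyssier proved that intrinsic universality has density 1 among multiset and
totalistic cellular automata (CA) when the number $n$ of states is fixed and the size $k$ of
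the neighbourhood grows. They asked what happens for these families, and for set CA, when
$n$ grows. We prove that almost all set CA are intrinsically universal as soon as
$n\to\infty$ and $k\ge C\ln^2 n$. The simulations involved have constant slowdown, and we
show that such simulations almost never exist when $k=o(\ln n/\ln\ln n)$. For multiset CA we
obtain density 1 in the range $k\ge Cn\ln^2 n$. We also treat totalistic CA with $k\ge n^C$,
and captive CA with growing neighbourhood and $n\ge k^C$.
\end{abstract}

\section*{Introduction and definitions}

A cellular automaton (CA) is \emph{intrinsically universal} when every CA can be found inside
it after a change of scale in space and time \cite{Oll}. The known small examples are
carefully engineered, but this does not mean that the property is rare. Its frequency among
all local rules is unknown. More can be said about rules obeying a local symmetry, such as
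the totalistic rules used in modelling and in experiments.

Let $n$ be the number of states and $k$ the size of the neighbourhood. Theyssier \cite{The}
showed that almost all captive CA are universal when $k$ is fixed and $n\to\infty$. Boyer and
Theyssier \cite{BT} obtained density 1 for multiset and totalistic CA, and for their outer
versions, when $n$ is a large enough constant and $k\to\infty$. They also obtained it for
captive multiset and captive set CA when $n\to\infty$. They left open the case of a growing
state set for multiset, set and totalistic CA, and the case of a growing neighbourhood for
captive CA. For set CA they have no density result. We know of no later progress on these
questions, although we were unable to consult Boyer's thesis \cite{Boy} on the same subject.

This paper answers each of these questions in a range of sizes. The main result concerns set
CA. Universality has density 1 whenever $n\to\infty$ and $k\ge C\ln^2n$, for instance along
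$k=n$ or $k=\lceil n^{\varepsilon}\rceil$. For multiset CA we allow $n$ to be almost linear in
$k$. For totalistic and captive CA, simpler arguments close to those of \cite{BT,The} give
polynomial ranges.

The obstacle is that, without captivity, each prescribed transition holds with probability
only $1/n$. A simulating device uses more transitions than states, so a fixed device is
unlikely to occur in a random set rule. We surround the device with a large passive
\emph{background} which reproduces itself using exactly as many transitions as it has states.
Such a background occurs about once in a random rule. (The same balance underlies the work of
Gravner and Liu \cite{GL} on periodic solutions of random rules.) We exhibit $2^D$ different
backgrounds with $O(D^2)$ states, all compatible with one device, and $D=O(\ln n)$ is enough
to pay for the device.

Sections~\ref{sec:fam} and~\ref{sec:sim} recall the families and the notion of simulation.
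Section~\ref{sec:dens} contains the probabilistic arguments, which assume that suitable
devices exist. Section~\ref{sec:enc} builds them. The main theorem is stated in
Section~\ref{sec:main}, and Section~\ref{sec:open} says what remains open.

\focus{Definitions and notations}
All CA are one-dimensional. A CA $\Ac$ of \emph{size} $(n,k)$ has state set
$Q_n=\{1,\dots,n\}$ and a local rule $f:Q_n^k\to Q_n$. Its global map on $Q_n^\ZZ$ is
$G_\Ac(x)_p=f(x_p,\dots,x_{p+k-1})$. Centring the neighbourhood would only compose $G_\Ac$
with a shift $\sigma_z$, where $\sigma_z(x)_p=x_{p-z}$, and this has no effect on
universality. A CA is \emph{one-way} if $k=2$ and \emph{binary} if $n=2$. States are also
called \emph{letters}, and we rename them freely. Multisets are written additively: $\beta-a$
is $\beta$ with one copy of $a$ removed.

\section{Symmetric Families of Local Rules}\label{sec:fam}

We use the families of \cite{BT}. In each of them, a rule is a table that gives one value to
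each \emph{entry}.

\focus{Set CA}
In the family $\SET$, the value $f(w)$ depends only on the set of letters of $w$. The entries
are the non-empty subsets of $Q_n$ with at most $k$ elements.

\focus{Multiset and totalistic CA}
In $\MS$, the value $f(w)$ depends only on the multiset of letters of $w$. In $\TOT$, it
depends only on their sum. The entries are these multisets and these sums.

\focus{Outer families}
For fixed $k'$, an entry of a \emph{$k'$-outer-multiset} (resp.\ \emph{$k'$-outer-totalistic})
rule consists of the $k'$ central letters of $w$, in order, and the multiset (resp.\ the sum)
of the other letters.

\focus{Captive CA}
In $\Kap$, the entries are the words $w\in Q_n^k$, and $f(w)$ must be a letter of $w$.

\medskip
A \emph{random} CA of a family is a uniformly chosen member of size $(n,k)$. Its values on
distinct entries are independent. They are uniform on $Q_n$, except in $\Kap$, where $f(w)$ is
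uniform on the set of letters of $w$.

\section{Simulation and Universal Automata}\label{sec:sim}

We write $\Bc\sac\Ac$ if some injection $\varphi$ of the states of $\Bc$ into those of $\Ac$,
applied cell by cell, satisfies $\varphi\circ G_\Bc=G_\Ac\circ\varphi$. Let $b_m$ be the map
that groups cells into blocks of length $m$. The \emph{rescaling}
$\Ac^{\langle m,t,z\rangle}$ is the CA with global map
$b_m\circ\sigma_z\circ G_\Ac^t\circ b_m^{-1}$. We say that $\Ac$ \emph{simulates} $\Bc$ if
some rescaling of $\Bc$ is $\sac$ some rescaling of $\Ac$. It simulates $\Bc$ \emph{with
slowdown $t$} if $\Bc\sac\Ac^{\langle m,t,z\rangle}$ for some $m$ and $z$. A CA is
(intrinsically) \emph{universal} if it simulates every CA.

We rely on two published facts. Simulation is transitive \cite[Section~2]{Oll}, and there
exists a binary universal CA (Banks \cite{Ban}, see \cite[Section~3]{Oll}). Grouping the cells
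of this binary CA into long enough blocks gives a one-way universal CA. So a CA is universal
as soon as it simulates one of these two automata.

\section{Asymptotic Density}\label{sec:dens}

\subsection{Paths and trials}

A \emph{path} is an injective sequence of sizes $(n,k)$. The \emph{density} of a property in a
family along a path is the limit of the probability that a random CA has the property
\cite{BT}.

Fix a CA $\Bc$. A \emph{trial} prescribes the values of some entries, in such a way that every
rule with these values simulates $\Bc$. It \emph{succeeds} if the random rule has these
values. The next lemma is the independence argument of \cite{BT}.

\begin{lem}\label{lem:ind}
If $N$ trials involve pairwise disjoint sets of entries, and each succeeds with probability at
least $p$, then the probability that all fail is at most $(1-p)^N\le e^{-Np}$.
\end{lem}

\subsection{Set CA}

The following definition describes the devices that we need.

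\begin{defi}\label{def:set}
A \emph{set scheme} for $\Bc$ consists of a finite alphabet $\Gamma$, a blank letter
$\blank\notin\Gamma$, a map $g:2^\Gamma\to\Gamma\cup\{\blank\}$ and an integer
$D_0>|\Gamma|$ with the following property. Let $D\ge D_0$ and $k\ge24D(D+5)$. Let
$A\subseteq Q_n$ be the disjoint union of a copy of $\Gamma\cup\{\blank\}$ and of $D$
\emph{chains}, a chain being a sequence of between $1$ and $2D$ distinct letters. Then a set
CA of size $(n,k)$ simulates $\Bc$ with slowdown $3$ whenever its rule satisfies
\begin{align}
f(A\setminus U)&=g(U) &&\text{for all } U\subseteq\Gamma,\tag{S1}\\
f(A\setminus\{c_1,\dots,c_i\})&=c_{d+1-i}
&&\text{for every chain $(c_1,\dots,c_d)$ and all } 1\le i\le d.\tag{S2}
\end{align}
\end{defi}

Note that $|A|\le k$, so all these sets are entries. In (S2), each letter of a chain is the
value of exactly one entry.

\begin{prop}\label{prop:set}
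If $\Bc$ has a set scheme, there are $C$ and $n_0$ such that, for $n\ge n_0$ and
$k\ge C\ln^2n$, a random set CA simulates $\Bc$ with slowdown $3$ with probability at least
$1-1/n$.
\end{prop}

\begin{proof}
Put
\[
h=|\Gamma|+1,\qquad E=2^{|\Gamma|}\ge h,\qquad D=\lceil(E+2)\log_2n\rceil,\qquad S=D^2+D+h .
\]
Take $n_0$ so large that $D\ge\max(D_0,E,10)$ and $3S^3\le n$ for all $n\ge n_0$. Take $C$ so
large that $k\ge24D(D+5)$.

A \emph{shape} is a sequence $(d_1,\dots,d_D)$ with $d_i\in\{2i-1,2i\}$. We consider all
trials (S1)--(S2) obtained by choosing a shape, and then distinct states for
$\Gamma\cup\{\blank\}$ and for $D$ chains of lengths $d_1,\dots,d_D$. The alphabet $A$ of such
a trial has $s$ letters, with $D^2\le s\le S$, and the trial involves $s-h+E\ge s$ distinct
entries. Let $X$ be the number of successful trials and $\mu$ its expectation. Since
$n(n-1)\cdots(n-s+1)\ge n^s/2$, we have
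\[
\mu\ge 2^D\cdot\tfrac12\,n^{h-E}\ge n^2 .
\]

We use the second moment method. Trials with no common entry are independent. Hence
$\operatorname{Var}X\le\mu\Delta$, where $\Delta$ is the maximum over $\tau$ of
\[
\sum_{\tau'}\Pr(\tau'\text{ succeeds}\mid\tau\text{ succeeds}),
\]
the sum being over the trials $\tau'$ that share an entry with $\tau$. Fix $\tau$, with
alphabet $A$, and split the sum according to the alphabet $A'$ of $\tau'$.

\emph{Case $A'\neq A$.} Some letter belongs to exactly one of the two alphabets, and every
common entry omits it. A trial has at most $2D$ entries that omit a given letter of its
alphabet. So there are at most $2D$ common entries, and the conditional probability is at most
$n^{-(s'-2D)}$, where $s'=|A'|$. Moreover, a common entry is contained in $A$ and omits at most
$2D$ letters of $A'$, so $|A'\setminus A|\le2D$. There are therefore at most
$(S+1)^{s'}n^{2D}$ such trials $\tau'$ of each shape. The total contribution is at most
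\[
2^Dn^{4D}\Bigl(\frac{S+1}{n}\Bigr)^{D^2}\le2^Dn^{4D-D^2/2}\le1 .
\]

\emph{Case $A'=A$.} Only the trials $\tau'$ that agree with $\tau$ on common entries
contribute. There are at most $S^h$ choices for the copy of $\Gamma\cup\{\blank\}$ in $\tau'$.
For each chain letter $b$ of $\tau'$, let $V(b)$ be the prefix of its chain for which $\tau'$
prescribes $f(A\setminus V(b))=b$. The sets $V(b)$ are all the prefixes of the chains, so they
determine the chains, their lengths, and finally $\tau'$. Let $Z$ be the set of letters $b$
such that $A\setminus V(b)$ is not an entry of $\tau$. The conditional probability is at most
$n^{-|Z|}$. We count the trials with a given $Z$.
\begin{itemize}
\item If $b\notin Z$, then $A\setminus V(b)$ is an entry to which $\tau$ gives the value $b$.
There is one such entry if $b$ is a chain letter of $\tau$, and at most $E$ if $b$ is one of
the $h$ other letters. This leaves at most $E^h$ choices in all.
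\item If $b\in Z$, then $V(b)$ is a singleton, or is some $V(b')$ with one more letter. It is
thus described by one of at most $S+S^2\le2S^2$ options.
\end{itemize}
These data determine every $V(b)$, by induction on its size. The total contribution is at most
\[
(SE)^h\sum_{Z\subseteq A}\Bigl(\frac{2S^2}{n}\Bigr)^{|Z|}
\le(SE)^h\Bigl(1+\frac{2S^2}{n}\Bigr)^{S}\le2(SE)^h .
\]

By Chebyshev's inequality, $\Pr(X=0)\le\Delta/\mu\le(1+2(SE)^h)/n^2$. As $S=O(\ln^2n)$, this is
at most $1/n$ for $n$ large.
\end{proof}

\subsection{Multiset and totalistic CA}

In \cite{BT}, many independent trials are obtained by varying the proportions of two padding
states. We vary the multiplicities of about $\ln n$ padding states. Each of them costs entries,
so the device must disturb the padding as little as possible. In the next definition the
padding sees the device in only two versions, $\Gamma_0$ and $\Gamma_1$.

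\begin{defi}\label{def:ms}
A \emph{multiset scheme} for $\Bc$ consists of a finite alphabet $\Gamma$, two multisets
$\Gamma_0,\Gamma_1$ over $\Gamma$ of the same cardinality $\ell$, and a map $g$ from the
multisets of cardinality $\ell-1$ over $\Gamma$ to $\Gamma$, with the following property.
Identify $\Gamma$ with any subset of $Q_n$ of the same size. Let $k\ge\ell$, and let $\beta$
be a multiset of cardinality $k+1-\ell$ over $Q_n\setminus\Gamma$. Then a CA of size $(n,k)$
simulates $\Bc$ whenever its rule satisfies
\begin{align}
f(w)&=g(M) &&\text{if $w$ has multiset $\beta+M$, with $M$ over $\Gamma$},\tag{M1}\\
f(w)&=a &&\text{if $w$ has multiset $\beta-a+\Gamma_i$, with $a\in\beta$ and $i\in\{0,1\}$}.
\tag{M2}
\end{align}
\end{defi}

In this subsection, $h=|\Gamma|$, $K=k+1-\ell$, and $E$ is the number of multisets of
cardinality $\ell-1$ over $\Gamma$. Call $\beta$ \emph{$r$-regular} if it has exactly $r$
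distinct letters, the $r-1$ smallest of which have multiplicities in
$\{2,4,\dots,2\lfloor K/2r\rfloor\}$. If $K\ge2r$, any such choice leaves multiplicity at
least $K/r\ge2$ to the largest letter.

An $r$-regular $\beta$ can be recovered from $\beta-a$. Indeed the two multisets have the same
letters, and $a$ is the largest one unless one of the others has odd multiplicity in $\beta-a$,
in which case $a$ is that letter. Hence \emph{distinct $r$-regular multisets $\beta$ give
disjoint lists of multisets in \textup{(M1)--(M2)}}, and each list has at most $E+2r$ members.

\begin{prop}\label{prop:ms}
If $\Bc$ has a multiset scheme, there are $C$ and $n_0$ such that, for $n\ge n_0$ and
$k\ge Cn\ln^2n$, a random multiset CA fails to simulate $\Bc$ with probability at most
$\exp(-k/(C\ln^2n))$.
\end{prop}

\begin{proof}
Fix a copy of $\Gamma$ in $Q_n$ and let $r=\lceil\ln n\rceil+1$. For $n_0$ and $C$ large we
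have $r\le2\ln n$, $n\ge2\max(h,r)$ and $K\ge k/2\ge2r$. The number of $r$-regular multisets is
\[
N=\binom{n-h}{r}\Bigl\lfloor\frac K{2r}\Bigr\rfloor^{r-1}
\ge\Bigl(\frac n{2r}\Bigr)^r\Bigl(\frac k{8r}\Bigr)^{r-1}.
\]
Each gives a trial that succeeds with probability at least $p=n^{-E-2r}$. Thus
\[
Np\ge\frac{n^{-E}}{2rn}\Bigl(\frac{k}{16r^2n}\Bigr)^{r-1}
\ge n^{-E-2}\Bigl(\frac{k}{64\,n\ln^2n}\Bigr)^{r-1}.
\]
Take $C\ge64e^{E+3}$ and write $\lambda=k/(Cn\ln^2n)\ge1$. Since $r-1\ge\ln n\ge1$, we get
$Np\ge n^{-E-2}\,n^{E+3}\lambda=k/(C\ln^2n)$. Lemma~\ref{lem:ind} concludes.
\end{proof}

With only two padding states we obtain a quantitative form of the totalistic result
of~\cite{BT}.

\begin{prop}\label{prop:tot}
Let $k'\ge0$. If $\Bc$ has a multiset scheme, there are $C$ and $n_0$ such that, for
$n\ge n_0$ and $k\ge n^C$, a random $k'$-outer-totalistic CA fails to simulate $\Bc$ with
probability at most $\exp(-\sqrt k/16)$. The same holds for $k'$-outer-multiset CA.
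\end{prop}

\begin{proof}
Let $\Lambda=\ell+1$ and $n_0=2\Lambda^h$. Identify $\Gamma$ with
$\{1,\Lambda,\dots,\Lambda^{h-1}\}$, and use the $2$-regular multisets $\beta$ on the letters
$\Lambda^h$ and $2\Lambda^h$. For $C$ large there are at least $k/16$ of them.

Every multiset in (M1)--(M2) has at most $\ell$ letters in $\Gamma$, and is determined by its
sum. The sum modulo $\Lambda^h$ gives the letters in $\Gamma$, and the sum and the cardinality
then give the two other multiplicities. So distinct multisets yield distinct entries, in either
family. Each multiset yields at most $(h+2)^{k'}$ entries, one for each central word. The
trials are therefore disjoint, and each succeeds with probability at least $n^{-E'}$, where
$E'=(E+4)(h+2)^{k'}$. Apply Lemma~\ref{lem:ind} with $C\ge2E'$.
\end{proof}

\subsection{Captive CA}

Here no scheme is needed. As in \cite{BT}, a library of states inserted between the simulated
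cells makes the rule captive. We choose a library that is long enough for its set of letters to
vary in many ways.

\begin{prop}\label{prop:cap}
Let $\Bc$ be one-way with $q$ states. If $k\ge2q+4$ and $n\ge k^{4q^3+2}$, a random captive CA
fails to simulate $\Bc$ with probability at most $e^{-n}$.
\end{prop}

\begin{proof}
Let $\delta$ be the rule of $\Bc$ and $P=\lfloor k/2\rfloor\ge q+2$. Given $A\subseteq Q_n$
with $|A|=P-1$, identify the states of $\Bc$ with the $q$ smallest letters of $A$. Encode a
state $a$ by the block $au$, where $u$ lists $A$ in increasing order.

Let $w=w_0\cdots w_{k-1}$ be a factor of an encoded configuration. It contains a whole block,
so its set of letters is exactly $A$. The largest letter of $A$ occurs once per block, so $w$
determines its own position modulo $P$. Prescribe $f(w)=\delta(w_0,w_P)$ if $w_0$ begins a
block, and $f(w)=w_0$ otherwise. These values are captive and force a simulation of $\Bc$.

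A factor contains at most three beginnings of blocks, so the trial involves at most $Pq^3$
entries. Different sets $A$ involve different entries. In Lemma~\ref{lem:ind} we can thus take
\[
Np=\binom n{P-1}k^{-Pq^3}\ge\Bigl(\frac n{k^{1+2q^3}}\Bigr)^{P-1}\ge n^{(P-1)/2}\ge n .\qedhere
\]
\end{proof}

\subsection{Small neighbourhoods}

Some growth of $k$ is necessary in Proposition~\ref{prop:set}. Let $\Bc_\wedge$ be the one-way
CA on $\{0,1\}$ with rule $(a,b)\mapsto ab$.

\begin{prop}\label{prop:low}
Let $t\ge1$ and $N=24t^2k$. A random CA of $\SET$ or of $\MS$ simulates $\Bc_\wedge$ with
slowdown $t$ with probability at most $N^{2N+1}/n$. In particular, for fixed $t$, this
probability tends to $0$ when $n\to\infty$ and $k=o(\ln n/\ln\ln n)$.
\end{prop}

\begin{proof}
Let $F$ be the global map of a CA with such a simulation. There are distinct words
$\varphi(0),\varphi(1)$ of length $m$, and an integer $z$, such that
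$F^t(\varphi(y))_{p+z}=\varphi(G_{\Bc_\wedge}(y))_p$ for all $y$ and $p$.

\emph{The blocks are short.} Let $p_-\le p_+$ be the first and last positions in $[0,m)$ where
$\varphi(0)$ and $\varphi(1)$ differ. At $p=p_\pm$, the right-hand side above depends on both
$y_0$ and $y_1$. The left-hand side only reads the cells of $\varphi(y)$ in
$[p+z,\,p+z+t(k-1)]$. Dependence on $y_0$ at $p_+$ gives $z\le0$. Dependence on $y_1$ at $p_-$
gives $z+t(k-1)\ge m$. Hence $m\le tk$.

\emph{A small invariant set.} Consider four configurations $y$: the two constant ones, the one
with a single $1$, and the one with just two adjacent $1$'s. Let $Z$ be the set of translates
of the $4t$ configurations $F^i(\varphi(y))$, $0\le i<t$. Then $F(Z)\subseteq Z$. Each of these
configurations agrees with an $m$-periodic one outside an interval of length $3tk$. So all its
factors of length $k$ occur within a single factor of length $6tk$.

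Let $\mathcal S$ be the set of entries that occur in $Z$, and let $s$ be the number of letters
that occur in $Z$. The two encoded constant configurations are fixed by $F^t$ up to
translation, so each of these letters also occurs in $F(Z)$. Thus $s=|f(\mathcal S)|$.

\emph{The rule is not injective on $\mathcal S$.} Let $x$ and $x'$ encode the single $1$ and
the zero configuration. They are distinct elements of $F(Z)$, they differ in finitely many
cells, and $F^t(x)=F^t(x')$.

For $\MS$, take the last $i$ with $F^i(x)\ne F^i(x')$. The neighbourhoods that end at the
leftmost difference have different multisets and the same value.

For $\SET$, suppose that $f$ is injective on $\mathcal S$. For $v\in Z$, put
$S_p=\{v_p,\dots,v_{p+k-1}\}$. We have
\[
S_{p+k-1}=\bigcup_{l=p}^{p+k-1}\ \bigcap_{i=l}^{l+k-1}S_i ,
\]
because each intersection is contained in $S_{p+k-1}$ and contains $v_{l+k-1}$. (This is the
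usual identity between dilations and erosions in mathematical morphology.) By inverting $f$
three times, the right-hand side can be computed from $F^3(v)_p$. So $F^3(v)$ determines
$F(v)$, and $F$ is injective on the invariant set $F(Z)$. This contradicts $F^t(x)=F^t(x')$.

\emph{Counting.} We have found $4t$ words of total length $N$, over some $s\le N$ letters,
that contain at least $s+1$ distinct entries, all with values among these $s$ letters. Up to
the names of the letters, there are at most $N\cdot N^N\cdot N^N$ choices for $s$, the words
and the values. There are at most $n^s$ ways to name the letters. A random rule takes the
chosen values with probability at most $n^{-s-1}$, and the union bound concludes.
\end{proof}

\section{Encodings}\label{sec:enc}

We now construct the two kinds of schemes. Both use the same geometry. Fix $\gamma\ge0$ and put
$P=k+2\gamma+1$. Cut $\ZZ$ into \emph{rows} of length $P$: the cell $jP+c$, with $0\le c<P$,
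lies in row $j$ and \emph{column} $c$, and is denoted by $(j,c)$. Up to a shift, the global
map is
\[
\Phi(x)_p=f(x_{p+\gamma+1},\dots,x_{p+P-\gamma-1}),
\]
and neighbourhoods refer to $\Phi$ from now on. The columns at cyclic distance at most $\gamma$
from $c$ are called \emph{blind} for $c$. The neighbourhood of $(j,c)$ has no cell in a blind
column. In every other column $c'$ it has exactly one cell, namely
\begin{equation}\label{eq:see}
(j,c')\quad\text{if } c'>c,\qquad\qquad (j+1,c')\quad\text{if } c'<c .
\end{equation}

\focus{Set CA}
Every letter of $A$ will occur in every row, and a cell will get its information from the few
letters that are \emph{absent} from its neighbourhood. The device and the chains lie far apart,
so no neighbourhood misses letters of both.

\begin{thm}\label{thm:set}
Every one-way CA has a set scheme.
\end{thm}

\begin{proof}
Let $\Bc$ have state set $\Sigma$ and rule $\delta$, and put $w=2|\Sigma|+3$. The device has
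five \emph{stations}, numbered $1$ to $5$, linked by six \emph{channels}
\[
3\to1,\qquad3\to5,\qquad1\to2,\qquad5\to4,\qquad2\to3,\qquad4\to3 .
\]
The alphabet $\Gamma$ contains a \emph{message} letter $(e,a)$ for each channel $e$ and each
$a\in\Sigma$. It also contains \emph{control} letters $u_1,\dots,u_w,\ast,v_1,\dots,v_w$, with
a separate copy for each station. Let $D_0=|\Gamma|+1$. Given $D$, $k$ and $A$ as in
Definition~\ref{def:set}, take $\gamma=4D$. Then $\gamma\ge w+1$ and $P\ge6\gamma(D+5)$.

\emph{Zones.} For $0\le i<D+5$, zone $i$ is the interval of columns
$[6\gamma i,\,6\gamma i+3\gamma]$, and its \emph{origin} is the column $6\gamma i+\gamma$. Near
a zone we measure columns from its origin, so that the zone is $[-\gamma,2\gamma]$. The first
five zones hold the stations, in order, and each other zone holds one chain. All cells not
mentioned below are blank.

The blind columns of a cell meet at most one zone. The blank columns $4\gamma$ and $10\gamma$
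of the row are never both blind, so $\blank$ is never absent. Every other letter will have
\emph{home} columns, all in one zone, which it occupies in every row. It can be absent only if
all its home columns are blind. So the absent letters of a cell all have their home in the same
zone. If no letter is absent, the cell becomes $g(\emptyset)$, which will be $\blank$.

\emph{Chains.} For a chain $(c_1,\dots,c_d)$, put $\rho_0=-1$ and $\rho_i=2D+2i-d-1$ for
$1\le i\le d$. Then $0<\rho_1<\dots<\rho_d<\gamma$ and
\[
\rho_i+\rho_{d+1-i}=\gamma\qquad(1\le i\le d).
\]
The letter $c_i$ occupies the columns $c$ with $\rho_{i-1}<|c|\le\rho_i$. It is therefore absent
at column $c$ exactly when $|c|\le\gamma-\rho_i=\rho_{d+1-i}$. So at a cell holding $c_i$ the
absent letters are $c_1,\dots,c_{d+1-i}$, and by (S2) the cell keeps the letter $c_i$. When
$|c|>\rho_d$, no letter of the chain is absent. Each chain is thus reproduced at every step.

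\emph{Control letters.} In a station, $u_i$ occupies column $i$, the letter $\ast$ occupies
columns $w+1$ to $\gamma+1$, and $v_i$ occupies column $\gamma+1+i$. These letters are absent
at column $c$ exactly when, respectively,
\[
i-\gamma\le c\le i+\gamma,\qquad1\le c\le\gamma+w+1,\qquad i+1\le c\le i+1+2\gamma .
\]
The columns $i-\gamma$, for $1\le i<w$, are called \emph{work cells}. We obtain the following
table, in which $\mathbf u$ and $\mathbf v$ stand for all the $u_i$ and all the $v_i$.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Column & Absent control letters & Content\\
\hline
$c=i-\gamma$, $\ 1\le i<w$ & $u_1,\dots,u_i$ & work cell $i$\\
$w-\gamma\le c\le0$ & $\mathbf u$ & $\blank$\\
$c=i$, $\ 1\le i\le w$ & $\mathbf u,\ \ast,\ v_1,\dots,v_{i-1}$ & $u_i$\\
$w<c\le\gamma+1$ & $\mathbf u,\ \ast,\ \mathbf v$ & $\ast$\\
$c=\gamma+1+i$, $\ 1\le i\le w$ & $u_{i+1},\dots,u_w,\ \ast,\ \mathbf v$ & $v_i$\\
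$c\le-\gamma$ or $c>\gamma+w+1$ & a subset of $\mathbf v$ & $\blank$\\
\hline
\end{tabular}
\end{center}
The set of absent control letters determines the last column of the table, in a way that does
not depend on $\gamma$. We define $g(U)$ by reading this table on the control letters of $U$,
with $g(U)=\blank$ in unlisted cases. It remains to treat the work cells.

\emph{Messages.} A station has $2|\Sigma|+2$ work cells, at most two incoming channels and at
most two outgoing ones. For each incoming channel $e$ and each $a\in\Sigma$, one work cell is
the home of $(e,a)$. For each outgoing channel $e$, one work cell is the \emph{port} of $e$.
The remaining work cells are blank. We let $g$ reproduce all work cells other than ports.

In each row, a station either \emph{holds} a value $a\in\Sigma$, meaning that the port of each
outgoing channel $e$ contains $(e,a)$, or is \emph{idle}, meaning that its ports are blank.
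Consider a port of station $i'$ in row $j$, and an incoming channel $e=(i\to i')$. For this
cell, the homes of the letters $(e,a)$ are blind, and the port of $e$ is not. By
\eqref{eq:see}, the letter $(e,a)$ is present exactly when station $i$ holds $a$ in row $j$
(if $i>i'$) or in row $j+1$ (if $i<i'$).

We define $g$ on ports accordingly. A station becomes idle unless each of its incoming channels
has exactly one letter present. Otherwise, stations $1,2,4,5$ take the value they receive.
Station $3$ takes the value $\delta(a,b)$, where $a$ comes from station $4$ and $b$ from
station $2$.

\emph{The simulation.} Encode $y\in\Sigma^\ZZ$ by letting station $3$ hold $y_j$ in row $j$,
with the other stations idle. Row $j$ then evolves as follows, unlisted stations being idle.
\begin{enumerate}
\item Station $1$ holds $y_j$ and station $5$ holds $y_{j+1}$.
\item Stations $2$ and $4$ both hold $y_{j+1}$.
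\item Station $3$ holds $\delta(y_{j+1},y_{j+2})$.
\end{enumerate}
This is the encoding of $G_\Bc(y)$, shifted by one row. Hence
$\Bc\sac\Ac^{\langle P,3,z\rangle}$ for a suitable $z$.
\end{proof}

\focus{Multiset CA}
Here $\gamma=0$. A row consists of a \emph{device word} of length $\ell$ over $\Gamma$, followed
by the letters of $\beta$ in increasing order. The multiset of a device word will always be
$\Gamma_0$ or $\Gamma_1$, so it carries at most one bit. Any further information must be stored
in the order of the letters.

\begin{thm}\label{thm:ms}
Every binary CA has a multiset scheme.
\end{thm}

\begin{proof}
By \eqref{eq:see}, a cell of row $j$ holding a letter $a$ of $\beta$ sees $\beta-a$ together
with the device word of row $j+1$. By (M2) it keeps its letter. A device cell $(j,c)$ sees
$\beta+M$, where $M$ consists of the device letters of row $j$ to the right of $c$ and those of
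row $j+1$ to the left of $c$. So it suffices to describe successive device words such that the
next letter of each cell is a function $g$ of $M$.

Let $\Bc$ have rule $\delta:\{0,1\}^\kappa\to\{0,1\}$, where we may assume $\kappa\ge2$. One
step of $\Bc$ will take $T=\kappa+1$ \emph{phases} $t\in\ZZ/T\ZZ$. Put $V=4^\kappa$ and
$\nu=2(\kappa-1)V+2$, and fix an even integer $L\ge\max(2\nu,4T)$. The alphabet $\Gamma$
consists of the \emph{data} letters $0,1$ and of \emph{marker} letters $\xi_i$,
$i\in\ZZ/L\ZZ$.

\emph{Markers.} Assign distinct even residues modulo $L$ to the $2T$ pairs $(j\bmod2,\,t)$. If
row $j$ has residue $\alpha$ in phase $t$, its device word is
$\xi_\alpha\xi_{\alpha+1}\cdots\xi_{\alpha+L-1}$ with a data cell inserted after the $i$-th
marker for $i=1,3,\dots,2\nu-1$. Thus $\ell=L+\nu$.

We claim that $M$ determines the column of the cell, the parity of $j$ and the phase. Let
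$\alpha'$ be the residue of row $j+1$. The residues $\alpha$ and $\alpha'$ are distinct, and
each determines the other. Put $i'=i-1$ if the cell is the $i$-th marker, and $i'=i$ if it is
the data cell following that marker. The multiplicity of $\xi_x$ in $M$ is
\[
\chi(x)=1+\mathbf 1_{[\alpha',\,\alpha'+i')}(x)-\mathbf 1_{[\alpha,\,\alpha+i)}(x),
\]
with intervals taken in $\ZZ/L\ZZ$. If $e_x$ denotes the indicator of $x$, the function
$x\mapsto\chi(x)-\chi(x-1)$ equals $e_{\alpha'}-e_{\alpha'+i'}-e_\alpha+e_{\alpha+i}$. Its
restrictions to odd and to even residues are as follows.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Cell & Odd part & Even part\\
\hline
marker, $i$ odd & $e_{\alpha+i}$ & $e_{\alpha'}-e_{\alpha'+i-1}-e_\alpha$\\
marker, $i$ even & $-e_{\alpha'+i-1}$ & $e_{\alpha'}-e_\alpha+e_{\alpha+i}$\\
data ($i$ odd) & $e_{\alpha+i}-e_{\alpha'+i}$ & $e_{\alpha'}-e_\alpha$\\
\hline
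\end{tabular}
\end{center}
The odd part has sum $1$, $-1$ or $0$, which identifies the line. In the first line, the even
part is $-e_\alpha$ if $i=1$, and otherwise its only positive value is at $\alpha'$. In the
second, it is $e_{\alpha'}$ if $i=L$, and otherwise its only negative value is at $\alpha$. In
the third, it shows both residues. So the even part gives $\alpha$ and $\alpha'$, and the odd
part then gives $i$. This proves the claim. In particular, the next letter of a marker cell is
a function of $M$.

\emph{Data.} From left to right, the $\nu$ data cells are grouped as
\[
\mathsf L_1\ \cdots\ \mathsf L_{\kappa-1}\ \ \mathsf{out}\ \
\mathsf R_{\kappa-1}\ \cdots\ \mathsf R_1\ \ \mathsf{in},
\]
where $\mathsf{out}$ and $\mathsf{in}$ are single cells and the other groups have length $V$.
\emph{At rest}, the groups $\mathsf R_t$ contain $1$'s and all other data cells contain $0$. For
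a configuration $y$ of $\Bc$, row $j$ is at rest except as follows.
\begin{itemize}
\item In phase $0$, the cell $\mathsf{in}$ contains $y_j$.
\item In phase $t$ with $1\le t<\kappa$, we have $\mathsf L_t=1^{v_j}0^{V-v_j}$ and
$\mathsf R_t=0^{v_j}1^{V-v_j}$. Here $v_j<V$ is the integer with binary digits
$y_j\cdots y_{j+t-1}$, multiplied by $2^\kappa$ if $j$ is odd.
\item In phase $\kappa$, the cell $\mathsf{out}$ contains $\delta(y_j,\dots,y_{j+\kappa-1})$.
\end{itemize}
The number of $1$'s in a device word is always $(\kappa-1)V$ or $(\kappa-1)V+1$. This defines
$\Gamma_0$ and $\Gamma_1$.

The \emph{signal} of a data cell is the number of $1$'s in $M$, minus the number it would see
if both rows were at rest. By the claim, $M$ determines the signal, the column, the parity and
the phase. We check that these determine the next letter. This is clear for the cells that must
be at rest in the next phase. The others are as follows.
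\begin{itemize}
\item In phase $0$, the cells of $\mathsf L_1$ and $\mathsf R_1$ have signal $y_j$, which gives
their next letters.
\item In phase $t$ with $1\le t<\kappa$, the cells between $\mathsf L_t$ and $\mathsf R_t$ have
signal $v_{j+1}-v_j$. One of these two integers is a multiple of $2^\kappa$, the other is less
than $2^\kappa$, and the parity of $j$ tells which is which. So the signal determines both, and
hence $y_j\cdots y_{j+t}$. This gives the next letters of $\mathsf L_{t+1}$ and
$\mathsf R_{t+1}$, or of $\mathsf{out}$ if $t=\kappa-1$.
\item In phase $\kappa$, the cell $\mathsf{in}$ has signal
$\delta(y_{j+1},\dots,y_{j+\kappa})$, and we let it take this value.
\end{itemize}

This defines $g$ on all the multisets that occur, independently of $k$ and $\beta$. We extend it
arbitrarily. After $T$ steps, the phase $0$ encoding of $y$ has become the phase $0$ encoding of
$\sigma_{-1}(G_\Bc(y))$. Grouping rows in pairs, we get
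$\Bc^{\langle2,1,-1\rangle}\sac\Ac^{\langle2P,T,z\rangle}$ for a suitable $z$.
\end{proof}

\section{Universality with Many States}\label{sec:main}

Take for $\Bc$ the universal CA of Section~\ref{sec:sim}: the one-way one in
Theorem~\ref{thm:set} and Propositions~\ref{prop:set} and~\ref{prop:cap}, and the binary one in
Theorem~\ref{thm:ms} and Propositions~\ref{prop:ms} and~\ref{prop:tot}. This gives the main
theorem.

\begin{thm}\label{thm:main}
There are constants $C$, $n_0$ and $k_0$ for which the proportion of CA of size $(n,k)$ that
are not intrinsically universal is bounded as follows.
\begin{center}
\upshape
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Family} & \textbf{Sizes} & \textbf{Upper bound} & \textbf{Paths in \cite{BT,The}}\\
\hline
$\SET$ & $n\ge n_0$, $\ k\ge C\ln^2n$ & $1/n$ & none\\
$\MS$ & $n\ge n_0$, $\ k\ge Cn\ln^2n$ & $\exp(-k/(C\ln^2n))$ & $n$ fixed\\
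$\TOT$ & $n\ge n_0$, $\ k\ge n^C$ & $\exp(-\sqrt k/16)$ & $n$ fixed\\
$\Kap$ & $k\ge k_0$, $\ n\ge k^C$ & $e^{-n}$ & $k$ fixed\\
\hline
\end{tabular}
\end{center}
The third line also holds for $k'$-outer-totalistic and $k'$-outer-multiset CA, with $C$
depending on $k'$. Consequently, universality has density $1$ along every path within these
ranges, provided that $n\to\infty$ in the case of $\SET$.
\end{thm}

The proviso for $\SET$ is necessary, as observed in \cite{BT}. For fixed $n$ the number of set
rules is bounded, and the constant rules are not universal. Theorem~\ref{thm:main} also gives
density $1$ to every non-empty property that is increasing for simulation, since such a
property holds for all universal CA.

\section{Open Problems}\label{sec:open}

One would like to know the density of universality along every path, and
Theorem~\ref{thm:main} falls short of this.

For $\SET$ with $n\to\infty$, only the strip $k<C\ln^2n$ remains. By
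Propositions~\ref{prop:set} and~\ref{prop:low}, the smallest $k$ at which a random set CA
simulates $\Bc_\wedge$ with bounded slowdown lies between the orders $\ln n/\ln\ln n$ and
$\ln^2n$. We do not know its exact order. Proposition~\ref{prop:low} does not prove
non-universality, since the slowdown may depend on the rule. It does show that, for fixed $k$,
a proof of density $1$ in $\SET$ or $\MS$ would need simulations whose slowdown grows with $n$.

The following cases also remain open:
\begin{itemize}
\item the diagonal $k=n$ for $\MS$, $\TOT$ and $\Kap$;
\item $\MS$ and $\TOT$ with very few states, in particular $n=2$, and outer-set CA;
\item $\Kap$ with a fixed number of states, and the family of all CA.
\end{itemize}

\end{document}
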